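\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath, enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exact isoperimetric profiles]{Exact isoperimetric profiles and volume comparison for infinite plane graphs with bounded vertex and face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1/p+1/q\le 1/2$. We prove that the $(p,q)$-regular graph has, for every $n$, the smallest edge and vertex isoperimetric profiles among plane graphs with vertex degrees at least $p$ and face degrees at least $q$, and the largest among those with vertex degrees at most $p$ and face degrees at most $q$. Both profiles are computed in closed form. For instance, in the first class every set $S$ of $n$ vertices satisfies
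\[
|\partial S|^2\ \ge\ \Bigl((p-2)^2-\frac{4(p-2)}{q-2}\Bigr)n^2+\frac{4q(p-2)}{q-2}\,n-\frac{4\max\{p-q,0\}}{q-2},
\]
and the regular graph attains this bound for every $n$, after rounding up to the parity of $pn$. Letting $n\to\infty$ recovers Oh's comparison theorem for isoperimetric constants. We also determine the vertex isoperimetric constant of every $(p,q)$-regular graph, as asked by Lyons and Peres, and we prove a conjecture of Sagmeister and Swanepoel on circle packings and the volume comparison conjecture of Keller and Peyerimhoff.
\end{abstract}

\maketitle

\section{Introduction}
We study how small the boundary of a set of $n$ vertices can be in an infinite plane graph with bounds on its vertex and face degrees. We find the optimal estimate for every $n$, for both the edge and the vertex boundary, under both lower and upper degree bounds. The main tool is a quadratic polynomial whose value does not change when a layer is added to a disk in a regular tessellation.

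The motivation comes from surfaces. On a complete simply connected surface of Gaussian curvature at most $k<0$, the boundary length $L$ and the area $A$ of a region satisfy $L\ge\sqrt{-k}\,A$. This is only the leading term of Bol's inequality \cite{Bol}
\begin{equation}\label{E:Bol}
L^2\ge -kA^2+4\pi A,
\end{equation}
which says that the plane of constant curvature $k$ is extremal at every given area.

For graphs, the role of that plane is played by the \emph{$(p,q)$-regular graph} $G_{p,q}$, the tessellation with all vertex degrees $p$ and all face degrees $q$. Throughout, $p,q\ge3$ are integers with $1/p+1/q\le1/2$. Let $\cL(p,q)$ be the class of infinite plane graphs $G=(V,E,F)$ with $\deg v\ge p$ and $\deg f\ge q$ for all $v\in V$ and $f\in F$, where faces of infinite degree are allowed. Let $\cU(p,q)$ be the class of those with $\deg v\le p$ and $\deg f\le q$. (Our conventions are given in Section~\ref{S:prelim}.) For a finite set $S\subset V$, let $e(S)$ be the number of edges with both ends in $S$, let $\partial S$ be the set of edges with exactly one end in $S$, and let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$. The \emph{edge} and \emph{vertex isoperimetric profiles} and the corresponding \emph{isoperimetric constants} are
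\[
\begin{aligned}
I_G(n)&=\min_{|S|=n}|\partial S|, &\qquad \imath(G)&=\inf_{n\ge1} I_G(n)/n,\\
J_G(n)&=\min_{|S|=n}|N(S)|, &\qquad \jmath(G)&=\inf_{n\ge1} J_G(n)/n.
\end{aligned}
\]

H\"aggstr\"om, Jonasson, and Lyons \cite{HJL} and Higuchi and Shirai \cite{HS} showed that $\imath(G_{p,q})$ equals
\[
\Phi(p,q)=(p-2)\sqrt{1-\frac{4}{(p-2)(q-2)}}.
\]
Oh \cite{Oh} then settled a conjecture of Lawrencenko, Plummer, and Zha \cite{LPZ} and a question of Lyons and Peres \cite[Question~6.21]{LP16} as follows.

\begin{theorem}[Oh]\label{T:Oh}
Let $G$ be an infinite tessellation. If $G\in\cL(p,q)$, then $\imath(G)\ge\Phi(p,q)$. If $G\in\cU(p,q)$, then $\imath(G)\le\Phi(p,q)$.
\end{theorem}

This is the counterpart of $L\ge\sqrt{-k}\,A$ rather than of \eqref{E:Bol}. Moreover, as explained in \cite[Section~7]{Oh}, its proof does not reach the vertex constant or the growth of balls for general $q$. Three problems remain. The second is the first half of \cite[Question~6.20]{LP16}. A positive answer to the third was conjectured by Keller and Peyerimhoff \cite{KP08} for graphs without cut locus.

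\begin{question}\label{Q}
\begin{enumerate}[\upshape (i)]
\item Is $G_{p,q}$ extremal in $\cL(p,q)$ and in $\cU(p,q)$ for each value of $n$?
\item What is $\jmath(G_{p,q})$?
\item Is the exponential growth rate of every $G\in\cU(p,q)$ at most that of $G_{p,q}$?
\end{enumerate}
\end{question}

We recall what is known. For the three Euclidean lattices, the edge profile is due to Harary and Harborth \cite{HH}, and for the vertex boundary see \cite{FS,Sie}. A comparison with the triangular lattice at each boundary length was proved by Angel, Benjamini, and Horesh \cite{ABH} for triangulations of minimum degree $6$, and an early arXiv version of \cite{Oh} extends this flat case. Inside the hyperbolic graphs $G_{p,q}$ themselves, sets of least edge boundary are described in \cite{Bow,DJR,MRT,SS}, and Rold\'an and Toal\'a-Enr\'iquez \cite{RT} derived from Sturmian words an exact formula that depends on the position of $n$ within a layer. For $q=3$, Sagmeister and Swanepoel \cite{SS} proved the square root bound below for contact graphs of packings of congruent circles. The constant $\jmath(G_{p,q})$ was found for $q=3,4$ by Haslegrave and Panagiotis \cite{HP}, together with the lower comparison, and the upper comparison for $q=3$ is in \cite{Oh}. Growth comparison is treated in \cite{KP08,KP11} for tessellations whose faces all have the same degree.

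To state our results, write $t_+=\max\{t,0\}$ and define
\begin{gather*}
\beta_{p,q}(n)=\sqrt{\Phi(p,q)^2\,n^2+\frac{4q(p-2)}{q-2}\,n-\frac{4(p-q)_+}{q-2}},\\
\eps_{p,q}(n)=\Bigl\lfloor\frac{pn-\beta_{p,q}(n)}{2}\Bigr\rfloor,\qquad I_{p,q}(n)=pn-2\eps_{p,q}(n).
\end{gather*}
Thus $I_{p,q}(n)$ is the least integer that is at least $\beta_{p,q}(n)$ and has the parity of $pn$.

\begin{theorem}\label{T1}
Let $n\ge1$.
\begin{enumerate}[\upshape (a)]
\item If $G\in\cL(p,q)$, then every set $S$ of $n$ vertices satisfies $e(S)\le\eps_{p,q}(n)$ and $|\partial S|\ge I_{p,q}(n)$.
\item If $G\in\cU(p,q)$, then every vertex belongs to a connected set $S$ of $n$ vertices with $e(S)\ge\eps_{p,q}(n)$ and $|\partial S|\le I_{p,q}(n)$.
\end{enumerate}
In particular, $I_{p,q}$ is the edge isoperimetric profile of $G_{p,q}$.
\end{theorem}

For example, $\eps_{7,3}(n)=\bigl\lfloor \frac72n-\sqrt{\frac54n^2+15n-4}\bigr\rfloor$. It is shown in \cite{SS} that this number bounds the number of touching pairs in a packing of $n$ hyperbolic circles whose diameter is the edge length of the regular tiling $G_{7,3}$, and \cite[Conjecture~2.3]{SS} asserts that the bound is attained for every $n$. Centering the circles at a set given by Theorem~\ref{T1}(b) proves this conjecture.

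For the vertex boundary, define
\[
J_{p,q}(n)=
\begin{cases}
(p-3)n+3-\eps_{p,3}(n), & q=3,\\[1mm]
\Bigl\lceil \frac12\Bigl((p-4)n+4+\sqrt{p(p-4)n^2+8pn-4p}\,\Bigr)\Bigr\rceil, & q=4,\\[2mm]
pn+1-\eps_{p,q}(n)-\eps_{p,q}(n+1), & q\ge5.
\end{cases}
\]

\begin{theorem}\label{T2}
Let $n\ge1$. If $G\in\cL(p,q)$, then $J_G(n)\ge J_{p,q}(n)$. If $G\in\cU(p,q)$, then $J_G(n)\le J_{p,q}(n)$. In particular, $J_{p,q}$ is the vertex isoperimetric profile of $G_{p,q}$.
\end{theorem}

\begin{corollary}\label{C}
Put $\Psi(p,q)=\Phi(p,q)$ for $q\ge5$, and
\[
\Psi(p,3)=\frac{p-6+\sqrt{(p-2)(p-6)}}{2},\qquad \Psi(p,4)=\frac{p-4+\sqrt{p(p-4)}}{2}.
\]
Then $\jmath(G)\ge\Psi(p,q)$ for $G\in\cL(p,q)$, and $\jmath(G)\le\Psi(p,q)$ for $G\in\cU(p,q)$.
\end{corollary}

So in all the cases $q\ge5$ left open in \cite{HP}, the vertex and edge isoperimetric constants of $G_{p,q}$ coincide. Our last result is a discrete Bishop--G\"unther theorem. It holds at every radius and needs no assumption on the cut locus.

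\begin{theorem}\label{T3}
Let $B_r$ be the set of vertices within distance $r$ of a given vertex of $G$, and let $b_{p,q}(r)$ be the size of such a ball in $G_{p,q}$. For every $r\ge0$ we have $|B_r|\ge b_{p,q}(r)$ if $G\in\cL(p,q)$, and $|B_r|\le b_{p,q}(r)$ if $G\in\cU(p,q)$.
\end{theorem}

These results answer all three parts of Question~\ref{Q}. Since $G_{p,q}$ belongs to both classes, none of the bounds can be improved for any $p$, $q$, $n$, or $r$.

Section~\ref{S:prelim} fixes the terminology, and Section~\ref{S:lemmas} contains the arithmetic. Theorems~\ref{T1}, \ref{T2}, and~\ref{T3} are proved in Sections~\ref{S:T1}, \ref{S:T2}, and~\ref{S:T3}. In Section~\ref{S:last} we deduce Theorem~\ref{T:Oh} and Corollary~\ref{C}, and we show that the lower bound on face degrees cannot be replaced by a bound on vertex curvature.

\section{Preliminaries}\label{S:prelim}
An \emph{infinite plane graph} is a connected infinite simple graph embedded in $\mathbb R^2$ so that each compact set meets only finitely many vertices and edges. We say \emph{multigraph} when loops and multiple edges are allowed. The degree of a bounded face is the length of its boundary walk, and an unbounded face of an infinite graph has degree $\infty$. If $G$ is an infinite plane multigraph with bounded faces, then so is its dual $G^*$, with vertex and face degrees interchanged.

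A \emph{cycle} has no repeated vertices, and a \emph{ray} is a one-way infinite path without repeated vertices. Every ray leaves every compact set. A set $S\subset V$ is \emph{connected} if the induced subgraph $G[S]$ is connected. We write $N[S]=S\cup N(S)$. We will often use the identity
\begin{equation}\label{E:deg}
\sum_{v\in S}\deg v=2e(S)+|\partial S|,
\end{equation}
as well as Euler's formula: a finite connected plane multigraph with $n$ vertices and $e$ edges has $e-n+1$ bounded faces.

Graphs in $\cL(p,q)$ have nonpositive corner curvature, meaning that $1/\deg v+1/\deg f\le1/2$ for incident $v$ and $f$. Hence the following theorem applies to them. It is due to Baues and Peyerimhoff \cite{BP01,BP06} for tessellations and to Keller \cite{Kel11} in general, and we need it only in Section~\ref{S:T3}.

\begin{theorem}\label{T:cut}
Let $G\in\cL(p,q)$. Then the boundary of every bounded face is a cycle. Moreover, $G$ has no cut locus: for all $o,v\in V$, some neighbor of $v$ is farther from $o$ than $v$ is.
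\end{theorem}

\section{Two lemmas}\label{S:lemmas}
From now on we put $P=p-2$ and $Q=q-2$, so that $PQ\ge4$. We drop the subscripts $p,q$ from $\beta,\eps,I,J$, and a star indicates that $p$ and $q$ are interchanged, as in $\beta^*=\beta_{q,p}$. When $q=4$ we also put
\[
\gamma(x)=\sqrt{p(p-4)x^2+8px-4p}.
\]
Both $\beta$ and $\gamma$ have the form $\varphi(x)=\sqrt{a^2x^2+bx-c}$ with $a\ge0$, $b>0$, and $0\le 2c\le b$. On $[1,\infty)$ such a function is increasing and satisfies $\varphi(x)>ax$ and $\varphi'(x)\ge a$. Furthermore $\varphi(x)/x$ is nonincreasing, so $\varphi$ is subadditive. Direct computation gives
\begin{equation}\label{E:beta1}
\gamma(1)=p,\qquad \beta(1)^2=p^2-4(Q-P)_+/Q>(p-1)^2 .
\end{equation}

Define
\[
M(n)=\eps(n)-n+1=\Bigl\lfloor\frac{Pn+2-\beta(n)}2\Bigr\rfloor .
\]
This will turn out to be the largest number of faces of $G_{p,q}$ spanned by $n$ vertices.

\begin{lemma}\label{L1}
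For all integers $n,m\ge1$ we have $M(n)\ge0$, and
\begin{equation}\label{E:key}
m\le M(n)\quad\Longleftrightarrow\quad 2n\ge Qm+2+\beta^*(m).
\end{equation}
The function $M$ is nondecreasing, and $M(n+2)\le M(n)+1$ if $q\ge5$.
\end{lemma}

\begin{proof}
Put $\xi=Pn+2-2m$, $\eta=Qm+2-2n$, and
\[
\Lambda=Pn^2+Qm^2-PQnm-2Pn-2Qm+\max\{P,Q\}.
\]
Expanding, we find
\begin{gather}
Q\bigl(\xi^2-\beta(n)^2\bigr)=4\Lambda=P\bigl(\eta^2-\beta^*(m)^2\bigr),\label{E:id1}\\
2\Lambda=-Pn(\eta+2)-Qm(\xi+2)+2\max\{P,Q\}.\label{E:id2}
\end{gather}
The first equality in \eqref{E:id1} also holds for $m=0$, where $\Lambda\ge P(n-1)^2\ge0$. Hence $\beta(n)\le Pn+2$ and $M(n)\ge0$.

Statement \eqref{E:key} says that $\xi\ge\beta(n)$ if and only if $\eta\le-\beta^*(m)$. Suppose $\xi\ge\beta(n)$. Then $\Lambda\ge0$, so $|\eta|\ge\beta^*(m)$. If $\eta$ were positive, \eqref{E:id2} would give $\Lambda<0$. Hence $\eta\le-\beta^*(m)$. Conversely, suppose $\eta\le-\beta^*(m)$. Then $\Lambda\ge0$, so $|\xi|\ge\beta(n)$. Also $2n>Qm$, whence $Pn>PQm/2\ge2m$ and $\xi>0$. This proves \eqref{E:key}, which shows that $M$ is nondecreasing.

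When $m$ increases by one, $Qm+2+\beta^*(m)$ increases by at least $Q+\Phi(q,p)$. This is at least $4$ if $q\ge6$. It is also at least $4$ if $q=5$, since then $p\ge4$ and $\Phi(5,p)\ge\sqrt3$. So for $q\ge5$ and $m\ge1$, the inequality $m+1\le M(n+2)$ implies $m\le M(n)$.
\end{proof}

The vertex boundary for $q=4$ requires a variant. In that case $P\ge2$, and we define
\[
K(n)=\Bigl\lfloor\frac{Pn+4-\gamma(n)}2\Bigr\rfloor,\qquad
T(n)=\Bigl\lceil\frac{Pn+4+\gamma(n)}2\Bigr\rceil .
\]
Note that $T(n)=n+J(n)=Pn+4-K(n)$.

\begin{lemma}\label{L2}
Let $q=4$. For all integers $n\ge2$ and $k\ge1$ we have $K(n)\ge0$, and $k\le K(n)$ if and only if $T(k)\le n$.
\end{lemma}

\begin{proof}
Put $\xi=Pn+4-2k$, $\eta=Pk+4-2n$, and $\Lambda=n^2+k^2-Pnk-4n-4k+p+4$. Then
\[
\xi^2-\gamma(n)^2=4\Lambda=\eta^2-\gamma(k)^2,\qquad 2\Lambda=-n(\eta+4)-k(\xi+4)+2(p+4).
\]
For $k=0$ the first equality holds with $\Lambda=(n-2)^2+p>0$, so $K(n)\ge0$. We must show that $\xi\ge\gamma(n)$ if and only if $\eta\le-\gamma(k)$. Either inequality gives $\Lambda\ge0$, and thus $|\xi|\ge\gamma(n)\ge p$ and $|\eta|\ge\gamma(k)\ge p$. It remains to see that $\xi$ and $\eta$ then have opposite signs. If both were positive, we would have $2\Lambda\le(p+4)(2-n-k)<0$. They are not both negative, since $\xi+\eta=(P-2)(n+k)+8>0$.
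\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S:T1}
Passing back and forth between a graph and its dual is an idea from \cite{HJL}, and two such steps amount to the removal of one layer in \cite{Oh}. Inductive proofs of square root bounds go back to Harborth \cite{Har}; see also \cite{SS}. The point of Lemma~\ref{L1} is that it is an equivalence between integers, so the induction loses nothing in either direction.

As in small cancellation theory \cite[Chapter~V]{LS}, a \emph{$(p,q)$-map} will mean a finite connected plane multigraph in which every bounded face has degree at least $q$ and every vertex not incident to the unbounded face has degree at least $p$.

\begin{lemma}\label{L:map}
A $(p,q)$-map $H$ with $n$ vertices and $e$ edges satisfies $pn-2e\ge\beta(n)$.
\end{lemma}

\begin{proof}
We use induction on $e$, for all pairs $(p,q)$ at once. Let $m=e-n+1$ be the number of bounded faces. The assertion is equivalent to $m\le M(n)$, so we may assume $m\ge1$.

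Draw the dual $H^*$ on the sphere, with the vertex corresponding to the unbounded face at $\infty$. Deleting this vertex leaves a multigraph with $m$ vertices and $e'<e$ edges. Each of its components $C$ is a $(q,p)$-map. Indeed, $H^*\setminus C$ is a connected subset of the sphere containing $\infty$, so it lies in the unbounded face of $C$. Hence a vertex of $C$ not incident to that face keeps all its edges, and has degree at least $q$. Likewise a bounded face of $C$ is a face of $H^*$ not incident to $\infty$. It corresponds to a vertex of $H$ not incident to the unbounded face, and so it has degree at least $p$.

By induction and subadditivity, $qm-2e'\ge\beta^*(m)$. The degrees of the bounded faces of $H$ add up to at most $e+e'$, so $qm\le e+e'$. Therefore
\begin{equation}\label{E:outer}
e-e'\ge qm-2e'\ge\beta^*(m).
\end{equation}
Adding $e+e'\ge qm$ gives $2e\ge qm+\beta^*(m)$, that is, $2n\ge Qm+2+\beta^*(m)$. Now \eqref{E:key} yields $m\le M(n)$.
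\end{proof}

\begin{remark}\label{R:girth}
A cycle in $G\in\cL(p,q)$, together with everything it encloses, is a $(p,q)$-map for which $e-e'$ is the length of the cycle. By \eqref{E:outer} and \eqref{E:beta1}, this length is at least $\beta^*(1)>q-1$. So $G$ has no cycle shorter than $q$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{E:deg} it suffices to prove the statements about $e(S)$.

(a) We must show that $pn-2e(S)\ge\beta(n)$. By subadditivity we may assume that $S$ is connected. Let $D$ be the finite set of vertices of $G$ lying inside bounded faces of $G[S]$. Then $G[S\cup D]$ is a $(p,q)$-map. It contains all edges with an end in $D$, and there are at least $p|D|/2$ of these. By Lemma~\ref{L:map},
\[
pn-2e(S)\ge p|S\cup D|-2e(S\cup D)\ge\beta(|S\cup D|)\ge\beta(n).
\]

(b) We prove this for multigraphs and for all pairs $(p,q)$ at once, by induction on $n+M(n)$. Let $o$ be the given vertex and put $m=M(n)$. If $m=0$, any connected set of $n$ vertices containing $o$ will do. If $m\ge1$, then $2n\ge Qm+2+\beta^*(m)$ by \eqref{E:key}, and the definition of $M^*$ gives
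\[
Qm+2-n\le M^*(m)<n .
\]
In particular $m+M^*(m)<n+M(n)$, so the induction hypothesis applies to $G^*$. It provides a set $A$ of $m$ faces of $G$ that is connected in $G^*$, contains a face incident to $o$, and spans
\[
e'\ge m-1+M^*(m)\ge(q-1)m+1-n
\]
edges of $G^*$. Let $H$ be the union of the boundaries of the faces in $A$. It is connected and contains $o$, and
\[
|E(H)|=\sum_{f\in A}\deg f-e'\le qm-e'\le n+m-1 .
\]
Since $H$ has at least $m$ bounded faces, $|E(H)|-|V(H)|\ge m-1$. Hence $|V(H)|\le n$. Enlarge $V(H)$ to a set $S$ of exactly $n$ vertices by repeatedly adding a neighbor. Each step adds at least one edge, so $e(S)\ge n+m-1=\eps(n)$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S:T2}

\subsection*{The case $q\ge5$}
Here $J(n)=Pn+2-M(n)-M(n+1)$, while $I(n)=Pn+2-2M(n)$. Lemma~\ref{L1} therefore gives
\begin{equation}\label{E:J}
I(n)-1\le J(n)\le I(n),\qquad J(n+1)-J(n)\ge p-3 .
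\end{equation}
Theorem~\ref{T1} for $G_{p,q}$ shows that $\eps(1)=0$ and $\eps(2)=1$. Thus $J(1)=p$, and $J(n)\ge(p-3)n+3$.

Let $G\in\cL(p,q)$. For finite nonempty $S$ put
\[
\nu(S)=|N(S)|-\sum_{v\in S}(\deg v-p)\le|N(S)| .
\]
If $v\in N(S)$ has at least two neighbors in $S$, then adding $v$ to $S$ increases $|N(S)|$ by at most $\deg v-3$, and so increases $\nu(S)$ by at most $p-3$. By \eqref{E:J}, the difference $\nu(S)-J(|S|)$ does not increase. Repeat this operation as long as possible. The process stops, because each step adds at least two edges, whereas $e(S)\le\eps(|S|)\le\frac32|S|+O(1)$ by Theorem~\ref{T1}(a) and Lemma~\ref{L1}. The final set $S'$ has $|N(S')|=|\partial S'|$, so
\[
\nu(S')=p|S'|-2e(S')\ge I(|S'|)\ge J(|S'|).
\]
Hence the original set satisfies $|N(S)|\ge\nu(S)\ge J(|S|)$.

Now let $G\in\cU(p,q)$. If $M(n+1)=M(n)$, then $J_G(n)\le I_G(n)\le I(n)=J(n)$. Otherwise $\eps(n+1)=\eps(n)+2$, and $J(n)=pn+3-2\eps(n+1)$. Take a connected set $S'$ of $n+1$ vertices with $e(S')\ge\eps(n+1)$. Let $v$ have the least degree $d\ge1$ in $G[S']$, and put $S=S'\setminus\{v\}$. Since $d$ edges of $\partial S$ end at $v$,
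\[
|N(S)|\le|\partial S|-(d-1)\le pn-2e(S')+d+1 .
\]
If $d\le2$, this is at most $J(n)$. If $d\ge3$, then $2e(S')\ge d(n+1)$ gives $|N(S)|\le(p-3)n+1\le J(n)$.

\subsection*{The lower bound for $q=3,4$}
The reduction to exposed sets below and inequality \eqref{E:layer} are close to arguments of Haslegrave and Panagiotis \cite{HP}.

We have $J(n)=\lceil j(n)\rceil$, where
\[
j(x)=\frac{(p-6)x+6+\beta(x)}2\quad(q=3),\qquad j(x)=\frac{(p-4)x+4+\gamma(x)}2\quad(q=4).
\]
In both cases $j$ is increasing, $j-2$ is subadditive, and $j(1)=p$. Let $G\in\cL(p,q)$, and suppose that some finite nonempty $S$ has $|N(S)|<j(|S|)$. Choose such a counterexample with $|N(S)|$ least.

Call $S$ \emph{exposed} if every vertex of $N(S)$ starts a ray whose other vertices avoid $N[S]$. Let $U$ be the union of the infinite components of $G-N[S]$. The set $\hat S=V\setminus N[U]$ is finite and contains $S$, and $N(\hat S)\subset N(U)\subset N(S)$. It is exposed, because $U$ is disjoint from $N[\hat S]$. So we may assume that $S$ is exposed.

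All of $N(S)$ then lies on the unbounded face of the graph formed by the edges with an end in $S$. Place a new vertex in that face and join it to all of $N(S)$. Contract each of the components $S_1,\dots,S_t$ of $G[S]$ to a point, and discard loops and repeated edges. The result is a simple bipartite planar graph with $t+1+|N(S)|\ge3$ vertices, so it has at most $2(t+1+|N(S)|)-4$ edges. This says that
\[
|N(S)|-2\ge\sum_{i=1}^t\bigl(|N(S_i)|-2\bigr).
\]
By subadditivity some $S_i$ is a counterexample. It is exposed, and $N(S_i)\subset N(S)$. Thus we may also assume that $S$ is connected. Put $n=|S|$ and $e=e(S)$. We have $n\ge2$, because $j(1)=p$.

The bounded faces of $G[S]$ contain no vertex of $N(S)$, so they are faces of $G$. Hence the outer boundary walk of $G[S]$ has length
\begin{equation}\label{E:ell}
\ell\le2e-q(e-n+1).
\end{equation}
The edges of $\partial S$ leave this walk in a cyclic order and cut it into $|\partial S|$ arcs, some possibly of length zero. Call an arc \emph{closed} if the two edges delimiting it are distinct and have the same end in $N(S)$.

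Two edges of $\partial S$ ending at the same $x\in N(S)$ form a cycle with a path in $S$. As $S$ is exposed, this cycle encloses no vertex of $N(S)$, so all edges of $\partial S$ inside it end at $x$ too. It follows that the edges ending at $x$ are consecutive in the cyclic order. Therefore there are at least $|\partial S|-|N(S)|$ closed arcs. Since $G$ is simple, a closed arc joins two distinct vertices with a common neighbor, and by Remark~\ref{R:girth} its length is at least $q-2$.

If $q=3$, we obtain $|\partial S|-|N(S)|\le\ell\le3n-3-e$. Together with $|\partial S|\ge pn-2e$ and Theorem~\ref{T1}(a), this gives the contradiction
\[
|N(S)|\ge(p-3)n+3-e\ge J(n).
\]

Let $q=4$, and let $Y$ be the set of vertices of $S$ incident to $\partial S$. At least $|Y|$ arcs have positive length, since the walk leaves each vertex of $Y$. Closed arcs have length at least two, so $\ell\ge|Y|+|\partial S|-|N(S)|$. With \eqref{E:ell} this gives
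\begin{equation}\label{E:layer}
|N(S)|\ge(p-4)n+4+|Y| .
\end{equation}
Put $Z=S\setminus Y$ and $k=|Z|$. Then $N(Z)\subset Y$, so $|N(Z)|<|N(S)|$. If $k\ge1$, minimality yields $n\ge|N[Z]|\ge T(k)$. Thus $k\le K(n)$ by Lemma~\ref{L2}, and this also holds if $k=0$. Now \eqref{E:layer} gives $|N[S]|\ge Pn+4-k\ge T(n)$, again a contradiction.

\subsection*{The upper bound for $q=3,4$}
Let $G\in\cU(p,q)$. Since $G$ is simple, each face is bounded by a cycle of length $3$ or $4$. For finite $S$, put $w_S(f)=2$ if all vertices of the face $f$ are in $S$. Otherwise put $w_S(f)=1$ if every edge of $f$ has an end in $S$, and $w_S(f)=0$ if not. Let $W(S)=\sum_f w_S(f)$.

If $S$ is connected, apply Euler's formula to $G[S]$ and to the graph formed by the edges with an end in $S$, whose vertex set is $N[S]$. The two graphs together have at least $W(S)$ bounded faces, so
\begin{equation}\label{E:W}
|N[S]|+|S|+W(S)\le2+\sum_{v\in S}\deg v .
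\end{equation}

If $q=3$, take $S$ from Theorem~\ref{T1}(b), and let $m\le e(S)-n+1$ be the number of faces with all vertices in $S$. Counting the sides of the edges of $G[S]$ gives $W(S)=2e(S)-m\ge e(S)+n-1$. Then \eqref{E:W} yields $|N(S)|\le(p-3)n+3-e(S)\le J(n)$.

Let $q=4$. We make two observations. First, if $R$ is connected and $S=N[R]$, then
\begin{equation}\label{E:two}
|N[S]|\le P|S|+4-|R| .
\end{equation}
To see this, suppose a face $f$ has $i$ vertices in $R$. As $\deg f\le4$, we have $w_S(f)\ge\min\{i,2\}$ and $w_R(f)\ge(i-2)_+$. Summing over the faces gives $W(S)+W(R)\ge\sum_{v\in R}\deg v$. By \eqref{E:W} for $R$ we get $W(S)\ge|S|+|R|-2$, and then \eqref{E:W} for $S$ gives \eqref{E:two}.

Second, if $S$ is finite and connected with $|S|\ge2$, we can add a vertex of $N(S)$ so that $|N[S]|$ increases by at most $P$. Indeed, around some $u\in S$ there are consecutive edges $uw$ and $uv$ with $w\in S$ and $v\notin S$. The face between them has all its vertices in $N[S]$. Hence $v$ has at most $p-2$ neighbors outside $N[S]$.

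We now prove by induction on $n$ that some connected set $S$ of $n$ vertices has $|N[S]|\le T(n)$. This is clear for $n=1$. For $n\ge2$ put $k=K(n)$, so that $T(n)=Pn+4-k$. By the second observation it suffices to find a connected $S_0$ with
\[
2\le|S_0|\le n\quad\text{and}\quad|N[S_0]|\le P|S_0|+4-k .
\]
If $k=0$, take two adjacent vertices. If $k\ge1$, then $k<T(k)\le n$ by Lemma~\ref{L2}. By induction there is a connected $R$ with $|R|=k$ and $|N[R]|\le n$, and $S_0=N[R]$ works by \eqref{E:two}. This completes the proof of Theorem~\ref{T2}.

\section{Proof of Theorem~\ref{T3}}\label{S:T3}
Fix the center $o$, and let $d(v)$ be the distance from $o$ to $v$. The \emph{level} of an edge $uv$ is $d(u)+d(v)$. For $t\ge0$, let $H_t$ be the connected graph with vertex set $B_{\lceil t/2\rceil}$ formed by the edges of level at most $t$. Thus $H_{2s}=G[B_s]$, and $H_{2s+1}$ consists of the edges with an end in $B_s$. Let $e_t$ and $c_t$ be the numbers of edges and of bounded faces of $H_t$, and let $x_s=|B_s|-1$. For negative indices we set $B_s=\emptyset$ and $e_t=c_t=x_s=0$. The sequences $c_t$ and $x_s$ are nondecreasing, and Euler's formula reads
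\begin{equation}\label{E:euler}
e_t=c_t+x_{\lceil t/2\rceil}\qquad(t\in\mathbb Z).
\end{equation}

\begin{lemma}\label{L:ball}
If $G\in\cU(p,q)$, then
\begin{align}
x_{s+1}-(p-1)x_s+c_{2s}+c_{2s+1}&\le p &&(s\ge0),\label{E:A}\\
x_{\lfloor i/2\rfloor}+x_{\lceil i/2\rceil}&\le c_{i+1}+\dots+c_{i+Q}&&(i\in\mathbb Z).\label{E:B}
\end{align}
If $G\in\cL(p,q)$, both inequalities hold in the opposite direction.
\end{lemma}

\begin{proof}
We have $\sum_{v\in B_s}\deg v=e_{2s}+e_{2s+1}$. With \eqref{E:euler}, this proves \eqref{E:A} and its reverse.

For a bounded face $f$, let $h(f)$ be the largest level of its edges. Let $\phi_t$ be the number of bounded faces with $h(f)\le t$, so that $\phi_t\le c_t$. Fix $s\in\mathbb Z$. For any face $f$, let $k(f)$ be the number of its corners at vertices of $B_s$, and let $l(f)$ be the number of steps along its boundary with both ends in $B_s$. Then
\[
\sum_f k(f)=e_{2s}+e_{2s+1},\qquad\sum_f l(f)=2e_{2s}.
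\]
For bounded $f$ write $u=h(f)-2s$. If $u\le0$, then $k(f)=l(f)=\deg f$.

Suppose $G\in\cU(p,q)$. If $u\ge1$ and $f$ meets $B_s$, then the boundary walk of $f$ makes an excursion from $B_s$ through an edge of level $2s+u$. This excursion has at least $u+1$ steps. Hence, whether or not $f$ meets $B_s$,
\begin{equation}\label{E:kl}
k(f)\le(q-u)_+,\qquad l(f)\le(q-1-u)_+\qquad(u\ge1).
\end{equation}
Summing over all faces gives
\begin{equation}\label{E:sum}
e_{2s}+e_{2s+1}\le\sum_{t=2s}^{2s+q-1}\phi_t,\qquad 2e_{2s}\le\phi_{2s}+\sum_{t=2s}^{2s+q-2}\phi_t .
\end{equation}
By $\phi_t\le c_t$ and \eqref{E:euler}, these imply \eqref{E:B} for $i=2s+1$ and $i=2s$.

Suppose now $G\in\cL(p,q)$. It is enough to prove that $\phi_t=c_t$ and that \eqref{E:kl} is reversed, since then \eqref{E:sum} and \eqref{E:B} are reversed too. By Theorem~\ref{T:cut} we can choose for each vertex a neighbor farther from $o$. Following these choices gives an \emph{ascending ray} from each vertex.

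Suppose an edge $vw$ of level greater than $t$ lies in a bounded face of $H_t$. Fix a breadth-first spanning tree of $H_t$ rooted at $o$. Its fundamental cycles generate all cycles modulo $2$, so one of them, say $\Gamma$, encloses the interior of $vw$. On $\Gamma$ we have $d\le\lceil t/2\rceil$, and for odd $t$ equality holds at no more than one vertex. For even $t$ one end of $vw$ has $d>t/2$, and for odd $t$ both ends have $d\ge\lceil t/2\rceil$. In either case some end with $d\ge\lceil t/2\rceil$ lies strictly inside $\Gamma$. Its ascending ray misses $\Gamma$, which is impossible. So every bounded face of $H_t$ is a face of $G$, and $\phi_t=c_t$.

Next let $f$ be a bounded face. Its boundary is a cycle with the following two properties.
\begin{enumerate}[(i)]
\item Its vertices in any ball $B_r$ are consecutive. Otherwise an arc across $f$, closed up by a path in $B_r$, would separate two vertices outside $B_r$, although their ascending rays avoid this closed curve.
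\item At most two of its vertices have the same distance $r$ from $o$. Otherwise three of them would each be joined to an interior point of $f$, to the connected set $B_{r-1}$, and by ascending rays to $\infty$. This would give a $K_{3,3}$ minor on the sphere.
\end{enumerate}
Let $r$ be the maximum of $d$ on $f$. By (i) and (ii), it is attained either at one vertex, and then $h(f)=2r-1$, or at two consecutive vertices, and then $h(f)=2r$. So if $u\ge1$, property (ii) shows that at most $h(f)-2s=u$ vertices of $f$ lie outside $B_s$. Thus $k(f)\ge q-u$, and $l(f)\ge k(f)-1$ by (i). This reverses \eqref{E:kl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We use formal Laurent series in $z$ and write $\preceq$ for coefficientwise inequality. Put
\[
X=\sum_s x_sz^{2s},\qquad C=\sum_t c_tz^t,\qquad D=\sum_s(c_{2s}+c_{2s+1})z^{2s}.
\]
Note that $D$ is the even part of $(1+z^{-1})C$. With $\lambda=z^{-2}-p+1$ and $\sigma=z^{-1}+\dots+z^{-Q}$, Lemma~\ref{L:ball} for $G\in\cU(p,q)$ becomes
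\begin{equation}\label{E:series}
\lambda X+D\preceq\frac{p}{1-z^2},\qquad(1+z)(1+z^{-1})X\preceq\sigma C .
\end{equation}
Let $X_0,C_0,D_0$ be the series of $G_{p,q}$. They satisfy \eqref{E:series} with equalities, because $G_{p,q}$ lies in both classes. Moreover $(1-z)C_0$ and $(1-z^2)X_0$ have nonnegative coefficients.

Multiply the second inequality of \eqref{E:series} by $(1-z)C_0$, and substitute $\sigma C_0=(1+z)(1+z^{-1})X_0$ on the right. We get
\[
(1-z^2)X\,(1+z^{-1})C_0\preceq(1-z^2)X_0\,(1+z^{-1})C .
\]
Taking even parts gives $(1-z^2)XD_0\preceq(1-z^2)X_0D$. Consequently
\[
pX=(1-z^2)X(\lambda X_0+D_0)\preceq(1-z^2)X_0(\lambda X+D)\preceq pX_0,
\]
where the last step is the first inequality of \eqref{E:series} multiplied by $(1-z^2)X_0$. Hence $|B_r|\le b_{p,q}(r)$ for all $r$. For $G\in\cL(p,q)$ the same computation holds with $\preceq$ reversed.
\end{proof}

\section{Isoperimetric constants}\label{S:last}
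We have $I(n)\ge\beta(n)>\Phi(p,q)\,n$ and $I(n)/n\to\Phi(p,q)$, so Theorem~\ref{T1} implies Theorem~\ref{T:Oh}. It also implies the degree-weighted version in \cite{Oh}. Indeed, the ratio
\[
\frac{|\partial S|}{\sum_{v\in S}\deg v}=1-\frac{2e(S)}{\sum_{v\in S}\deg v}
\]
is at least $I(n)/(pn)$ in case (a) of Theorem~\ref{T1}, and at most $I(n)/(pn)$ in case (b). The two versions for sets of faces follow by passing to the dual tessellation.

\begin{proof}[Proof of Corollary~\ref{C}]
The formulas for $J$ show that $J(n)/n\to\Psi(p,q)$, so by Theorem~\ref{T2} it suffices to check that $J(n)\ge\Psi(p,q)\,n$ for all $n$. For $q=3$ and $q=4$ this follows from $\beta(n)>\sqrt{(p-2)(p-6)}\,n$ and $\gamma(n)>\sqrt{p(p-4)}\,n$, respectively. For $q\ge5$ we use \eqref{E:J}, \eqref{E:beta1}, and $\beta'\ge\Phi(p,q)$ to obtain
\[
J(n)\ge\beta(n)-1\ge\beta(1)-1+\Phi(p,q)(n-1)>\Phi(p,q)\,n,
\]
since $\beta(1)-1>p-2>\Phi(p,q)$.
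\end{proof}

\begin{remark}
One may ask whether, in the lower bounds, the hypothesis $\deg f\ge q$ can be weakened to a bound on the vertex curvature $\kappa(v)=1-\frac12\deg v+\sum_{f\ni v}1/\deg f$. It cannot, even for the constants. Let $G$ be obtained from $G_{3,24}$ by replacing each vertex with a triangle. Every vertex of $G$ has degree $3$ and curvature $-\frac12+\frac13+\frac2{48}=-\frac18$, exactly as in $G_{3,8}$. But taking unions of the triangles shows that
\[
\jmath(G)\le\imath(G)\le\frac{\Phi(3,24)}3<\frac13<\frac1{\sqrt3}=\Phi(3,8).
\]
\end{remark}

\end{document}
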